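\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cW}{{\cal W}}
\newcommand{\heading}[1]{\bigskip\noindent{\bf #1}\par\medskip}
\begin{document}

\begin{center}
{\large\bf Stable Vacua from Boundary Superpotentials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5in}

We determine when a superpotential on the boundary of a 5D orbifold can turn a supersymmetry-breaking configuration into a classical vacuum with all scalars massive. The criterion is necessary and sufficient. It holds for any hyperk\"ahler target and any boundary chiral matter, to all orders in the superpotential and with the whole Kaluza--Klein tower included. The curvature condition that settles the same question in four dimensions turns out to be insufficient in five. We also give a Taub--NUT model in which one linear boundary term produces a unique nonsupersymmetric ground state.

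\bigskip

\newpage

\heading{1. Introduction}

The strongly coupled heterotic string \cite{hw} led to the study of supersymmetric theories on $R^4\times S^1/Z_2$, in which superpotentials live on the two ends of an interval. Sharpe \cite{sharpe} wrote down the couplings of such superpotentials to hypermultiplets, vector multiplets and boundary chiral multiplets. His lagrangians contain factors of $\delta(0)$, and he assumed an involution of the target and a factorized boundary metric. He proposed that two boundaries, each supersymmetric by itself, could break supersymmetry together.

The form of the couplings has since become well understood. Mirabelli and Peskin \cite{mp} explained the role of $\delta(0)$. Superspace actions were given in \cite{ahsw,agw,hebecker}, and for general hyperk\"ahler targets by Bagger and Xiong \cite{bx}. Belyaev \cite{belyaev} showed how working on the interval avoids the singular terms. In lower dimensions, boundary superpotentials have been identified with generating functions of complex Lagrangian submanifolds \cite{krs,gw}. The vacua of the 5D theories have been studied for free hypermultiplets \cite{ahsw,dgq} and through 4D effective actions, as in \cite{as}.

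Which stable nonsupersymmetric vacua can these couplings produce? For rigid 4D theories of chiral multiplets the answer is known \cite{grs,covi,js}. A superpotential giving a stable vacuum at a chosen point, with chosen auxiliary fields $F\neq0$, exists if and only if the holomorphic sectional curvature along $F$ is positive. Brizi and Scrucca \cite{bs} extended this to a sharp bound on the lightest scalar in gauge theories. Sufficiency rests on giving arbitrarily large supersymmetric masses to all multiplets not protected by a Goldstone theorem. On an interval this cannot be done, since a boundary term cannot push a bulk field above the Kaluza--Klein scale.

Our aim is to find the exact criterion in five dimensions. There are three main results.

(a) With one boundary given and the superpotential on the other free, we obtain explicit necessary and sufficient conditions for all scalar squared masses to exceed a prescribed number. One of them has no counterpart in the 4D theory of chiral multiplets.

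(b) With both superpotentials free and no boundary matter, we again obtain a necessary and sufficient condition. For one hypermultiplet it reduces to the absence of conjugate points and an inequality among $2\times2$ matrices.

(c) Without boundary matter, a hyperk\"ahler target admits a stable nonsupersymmetric vacuum for some boundary superpotentials if and only if it is not flat.

We work classically, in rigid supersymmetry. ``Stable'' means that every scalar squared mass is strictly positive. As in the 4D results, superpotentials need only be holomorphic near the vacuum.

Section two collects the couplings in a finite form, adapted from the papers above. Section three derives (a), and section four derives (b) and (c). Section five extends the first criterion to bulk gauge fields. Section six works out three examples, and section seven discusses the scope of the results. A piece of linear algebra and our conventions are in two appendices.

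\heading{2. Boundary couplings on the interval}

Let the bulk scalars $\sigma$ take values in a hyperk\"ahler manifold $M$ of real dimension $4n$, with complex structures $I,J,K$. The supersymmetry preserved by the boundaries selects $I$. We write the holomorphic symplectic form locally as $\Omega=d\Theta$. The boundaries are at $y_0=0$ and $y_1=\ell$. Boundary $a$ carries chiral multiplets $B_a$ with values in a K\"ahler manifold $N_a$, possibly a point.

Let $p$ denote cotangent coordinates, and define
\[
\cY_a=M\times T^*N_a,\qquad \vartheta_0=p\,dB+\Theta,\qquad
\vartheta_1=p\,dB-\Theta,\qquad \omega_a=d\vartheta_a .
\]
A boundary coupling is a complex Lagrangian submanifold $L_a\subset\cY_a$. We require $L_a\to M\times N_a$ to be an immersion, so that $p$ is determined by the propagating fields. Locally $\vartheta_a|_{L_a}=dW_a$. We restrict the chiral superfields $(\Phi(y_a),B_a,p_a)$ to lie in $L_a$ and take
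\begin{align*}
S&=\int d^4x\left[\int d^4\theta\Big(\int_0^\ell dy\,{\cal K}_M+{\cal K}_{N_0}+{\cal K}_{N_1}\Big)
+\Big(\int d^2\theta\,\cW+{\rm c.c.}\Big)\right],\\
\cW&=\int_0^\ell dy\,\Theta(\partial_y\Phi)+W_0+W_1 ,
\end{align*}
where the ${\cal K}$ are K\"ahler potentials. The bulk part is the 5D sigma model of \cite{bx}. Both the action and the constraints are manifestly $N=1$ supersymmetric. The endpoint terms containing $\Theta$ cancel in the variation of $\cW$, leaving
\begin{equation}\label{dW}
\delta\cW=\int_0^\ell dy\;\Omega(\delta\Phi,\partial_y\Phi)+p_0\,\delta B_0+p_1\,\delta B_1 .
\end{equation}

The auxiliary fields can now be eliminated. The boundary values of the bulk auxiliary fields do not occur in the action, by (\ref{dW}). Those of $B_a$ are unconstrained: the image of $TL_a$ in $TN_a$ is the annihilator of the intersection of $TL_a$ with the cotangent fiber, and that intersection is zero. The usual formulas of 4D supersymmetry give
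\begin{align}
{\cal L}&=\int dy\,{\cal L}_M+\sum_a{\cal L}_{N_a}-E
-\frac12\Big[\int dy\,\Omega_{ij}\psi^i\nabla_y\psi^j+\sum_a\zeta_{a\,r}\chi_a^r+{\rm c.c.}\Big],\nonumber\\
E&=\int_0^\ell dy\,|\partial_y\sigma|^2+|p_0|^2+|p_1|^2 . \label{E}
\end{align}
Here ${\cal L}_M$ and ${\cal L}_{N_a}$ consist of the 4D kinetic terms and the four-fermi term $\frac14R_{i\bar\jmath k\bar l}\psi^i\psi^k\bar\psi^{\bar\jmath}\bar\psi^{\bar l}$. The fermions $\psi,\chi,\zeta$ are the covariant partners of $\sigma,B,p$, with $(\psi(y_a),\chi_a,\zeta_a)$ tangent to $L_a$.

Three classes of models are included.

(1) In Darboux coordinates with $\Theta=\tilde A\,dA$, a superpotential $W_a(A,B)$ defines the graph
\begin{equation}\label{graph}
\tilde A(0)=\partial_AW_0,\qquad \tilde A(\ell)=-\partial_AW_1,\qquad p_a=\partial_BW_a .
\end{equation}
When $\tilde A\to-\tilde A$ is an isometry, these are the models of \cite{sharpe}, up to the normalization of $W$. On the covering circle $\tilde A$ jumps at the fixed points, and the $\delta(0)$ term cancels the resulting singularity in its gradient energy \cite{mp}.

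(2) One may take any complex Lagrangian $L_a\subset M$, whether or not $M$ has an involution.

(3) A boundary K\"ahler metric that mixes $A$ and $B$ is obtained by enlarging $N_a$ with coordinates $B'$. At $y=0$ one sets $B'=A$, $p'+\tilde A=\partial_AW_0$ and $p=\partial_BW_0$.

Supersymmetric vacua are the zeros of $E$. Consider one flat hypermultiplet with $W_a=\lambda_aA+m_aA^2$, the example proposed in \cite{sharpe}. By (\ref{graph}), supersymmetry is unbroken whenever $W_0'+W_1'$ has a zero. It is therefore broken only if $m_0+m_1=0$ and $\lambda_0+\lambda_1\ne0$. The $L_a$ are then parallel lines, and there is a flat direction. Something more is needed for a stable vacuum.

\heading{3. Hypermultiplets in bulk: one adjustable boundary}

We begin with the stationary points of (\ref{E}). The field $\sigma(y)$ must be a geodesic, and we write $v=\partial_y\sigma$. The boundary terms in $\delta E$ are the covectors
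\[
\alpha_0=-2\langle v,\cdot\rangle+d|p_0|^2,\qquad \alpha_1=2\langle v,\cdot\rangle+d|p_1|^2
\]
at the points $z_a=(\sigma(y_a),B_a,p_a)$. Write tangent vectors to $\cY_a$ as $x=(\xi,\beta,\eta)$, where $\eta$ is the covariant variation of $p$. Then
\[
\alpha_a=2\re\omega_a(e_a,\cdot),\qquad e_a=(Jv,F_a,0),\qquad F_a^r=-g^{r\bar s}\bar p_{a\,\bar s}.
\]
Since $T_a=T_{z_a}L_a$ is complex and Lagrangian, $\alpha_a$ vanishes on it exactly when
\begin{equation}\label{stat}
e_a\in T_a .
\end{equation}
The fluctuation $\hat e=(Jv;e_0,e_1)$ is the vector of auxiliary fields, that is, the sgoldstino direction.

A general fluctuation consists of a vector field $X$ along the geodesic and vectors $x_a=(X(y_a),\beta_a,\eta_a)\in T_a$. Half the second variation of $E$ is
\begin{equation}\label{Q}
Q=\int_0^\ell dy\,\big(|\nabla_yX|^2-\langle\cR X,X\rangle\big)
+\sum_a\big[\rho_a(x_a)+\re b_a(x_a,x_a)\big],
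\end{equation}
where
\[
\cR X=R(X,v)v,\qquad
\rho_a(x)=|\eta|^2-R_{r\bar st\bar u}F_a^r\bar F_a^{\bar s}\beta^t\bar\beta^{\bar u},
\]
and $b_a$ is a complex symmetric bilinear form on $T_a$.

To derive this, use holomorphic normal coordinates on $M$ and $N_a$ at the endpoints. The second variation formula for geodesics and the expansion of $g^{r\bar s}$ give the integral and the $\rho_a$. They also give a term $\frac12\alpha_a(\ddot z_a)$, where $\ddot z_a$ is the acceleration of the endpoint. Parametrize $L_a$ holomorphically by $x\mapsto z_a+x+\frac12s(x,x)+\cdots$, with $x\in T_a$. The last term is then $\re\omega_a(e_a,s(x,x))$, which defines $b_a$.

The squared masses of all the 4D scalars are the eigenvalues of $Q$ relative to the kinetic norm $\int|X|^2dy+\sum_a|\beta_a|^2$. This is a regular Sturm--Liouville problem, with discrete spectrum bounded below. For real $m^2$, let $Q_m$ be $Q$ minus $m^2$ times the kinetic norm. All squared masses exceed $m^2$ precisely when $Q_m$ is positive definite.

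How much of (\ref{Q}) does the superpotential control? It enters only through $T_a$ and $b_a$, and these are free:
\begin{quote}
\emph{If $e_a\ne0$, every Lagrangian subspace $T_a$ containing $e_a$, together with every symmetric form $b_a$ on it, comes from a Lagrangian submanifold through $z_a$.}
\end{quote}
Indeed, choose Darboux coordinates with $\omega_a=d\tilde q\wedge dq$ in which $T_a$ is a graph over $q$. Take $\tilde q=\partial W/\partial q$ with $W$ a cubic polynomial. Its first and second derivatives are fixed by $z_a$ and $T_a$. Adding a symmetric tensor $c$ to its third derivatives changes $b_a(x,x)$ by $-c(e_q,x_q,x_q)$, where the subscript denotes $q$-components. Now $e_q\ne0$, because $e_a$ is a nonzero vector of $T_a$. In a basis beginning with $e_q$, the matrix $c_{1ij}$ is an arbitrary symmetric matrix, as required.

We can now state the criterion. Fix $L_0$, the geodesic, and the points $z_0,z_1$. Assume that $e_0\in T_0$ and $e_1\neq0$. Let $Q_m^-$ be $Q_m$ with the terms at $y=\ell$ removed and with $X(\ell)$ unconstrained. When condition (i) below holds, define
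\begin{align}
U(\xi)&=\min\{Q_m^-\;:\;X(\ell)=\xi\},\nonumber\\
h(x)&=\tfrac12\big[U(\xi)+U(I\xi)\big]+\rho_1(x)-m^2|\beta|^2 .\label{h}
\end{align}
Thus $h$ is a Hermitian form on the finite-dimensional space $T_{z_1}\cY_1$. To compute it, one solves $\nabla_y^2X+(\cR+m^2)X=0$ with $X(\ell)=\xi$ and the variational boundary conditions at $y=0$, and uses $U(\xi)=\langle\nabla_yX(\ell),\xi\rangle$. When $h(e_1)>0$, set
\[
Z=\{x:\ \omega_1(e_1,x)=0,\ h(e_1,x)=0\}.
\]
This is a symplectic subspace of complex dimension $2k$, with $k=n+\dim_{\mathbb C}N_1-1$. In any basis of $Z$, write $h_Z$ and $\omega_Z$ for the matrices of the two forms, and put
\begin{equation}\label{G}
G(t)=\begin{pmatrix}h_Z&t\,\omega_Z^\dagger\\ t\,\omega_Z&\overline{h_Z}\end{pmatrix}.
\end{equation}

\begin{quote}
{\bf Criterion 1.} \emph{There is a coupling $L_1$ for which the given configuration is a vacuum with all scalar squared masses greater than $m^2$ if and only if}

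\emph{(i) $Q_m^-$ is positive definite on fluctuations with $X(\ell)=0$;}

\emph{(ii) $h(e_1)>0$;}

\emph{(iii) $G(t)$ has at least $2k$ positive eigenvalues for every $t\ge0$.}

\emph{In that case $W_1$ can be taken to be a cubic polynomial in $(A,B)$, in any Darboux chart in which the $(A,B)$-components of $e_1$ do not all vanish.}
\end{quote}

None of the three conditions involves $L_1$. At $m=0$ they decide whether the configuration can be stabilized. The supremum of the values of $m^2$ that satisfy them is the least upper bound on the lightest squared mass over all superpotentials.

To prove the criterion, note first that fluctuations with $x_1=0$ are allowed for every $L_1$. Hence (i) is necessary. A positive definite regular Sturm--Liouville form is coercive, so under (i) the minimum $U$ exists and is a real quadratic form. Positivity of $Q_m$ is then equivalent to positivity on $T_1$ of
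\begin{equation}\label{red}
U(\xi)+\rho_1(x)-m^2|\beta|^2+\re b_1(x,x).
\end{equation}

A real quadratic form on a complex vector space is uniquely the sum of a Hermitian form and the real part of a complex bilinear form. The Hermitian part is the average over $x$ and $ix$, which for (\ref{red}) is $h$. (This averaging is the device used by Frankel \cite{frankel} for geodesics between complex submanifolds, and in \cite{grs} for sgoldstinos.) So $h$ must be positive on $T_1$. Conversely, if $h$ is positive on $T_1$, we may choose $b_1$ to cancel the remainder of (\ref{red}).

The problem is now to find a Lagrangian subspace that contains $e_1$ and on which $h$ is positive. This requires (ii). Given (ii), the Lagrangian subspaces containing $e_1$ are exactly the $h$-orthogonal sums $\mathbb Ce_1\oplus\Lambda$ with $\Lambda$ Lagrangian in $Z$. The first appendix proves that $h$ is positive on some such $\Lambda$ if and only if (iii) holds.

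It remains to put the coupling in the form (\ref{graph}). Let $q=(A,B)$ and suppose $e_q\neq0$; this can always be arranged by $(A,\tilde A)\to(\tilde A,-A)$. Some symmetric matrix sends $e_q$ to $e_{\tilde q}$, so some Lagrangian subspace containing $e_1$ is a graph over $q$. The graphs therefore form a nonempty Zariski open subset of the Lagrangian Grassmannian of $Z$, and are dense. Positivity of $h$ is an open condition, so $T_1$ may be chosen to be a graph. The construction above then gives a cubic $W_1(A,B)$, whose graph satisfies the immersion requirement. This completes the proof.

Condition (iii) need only be tested at the nonnegative real roots of the polynomial $\det G(t)$. Between roots the number of positive eigenvalues is constant, and it is at least the number at an adjacent root. For large $t$ it equals $2k$.

To compare with four dimensions, take $M$ and $N_0$ to be points. Then (i) is empty. Condition (iii) is automatic, because the vectors with $\beta=0$ and $\eta\cdot F_1=0$ form a positive Lagrangian subspace of $Z$. Condition (ii) is the sgoldstino bound of \cite{grs,js}.

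In five dimensions, (ii) at $m=0$ can be written as an exact sum rule. Let $H$ denote holomorphic sectional curvature. Then
\begin{equation}\label{sum}
2h(e_1)=|v|^4\int_0^\ell H_M(v)\,dy+\sum_a|F_a|^4H_{N_a}(F_a)-\Delta,\qquad \Delta\ge0 .
\end{equation}
To see this, let $X_*$ and $X_{**}$ be the minimizers defining $U(Jv)$ and $U(Kv)$. They are $Q_0^-$-orthogonal to all fluctuations vanishing at $\ell$. Therefore
\[
U(Jv)+U(Kv)=Q_0^-(\hat e)+Q_0^-(i\hat e)-\Delta,\qquad
\Delta=Q_0^-(\hat e-X_*)+Q_0^-(i\hat e-X_{**}),
\]
and $\Delta\geq0$ by (i). The fields $Jv$ and $Kv$ are parallel, and $b_0$ cancels in the sum. The curvature identity (\ref{bianchi}) then gives (\ref{sum}). The term $\Delta$ measures the mixing of the sgoldstino with the massive tower, which can only work against stability.

\heading{4. Two adjustable boundaries}

We now allow both superpotentials to vary. In this section there are no boundary chiral multiplets, and $v\ne0$. We work in a parallel orthonormal frame along the geodesic, with primes denoting $y$-derivatives.

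Let $C(y)$ and $S(y)$ be the matrix solutions of $X''+(\cR+m^2)X=0$ with $C(0)=S'(0)=1$ and $C'(0)=S(0)=0$. Fluctuations vanishing at both ends are always allowed. By Jacobi's criterion, $Q_m$ is positive on them exactly when
\begin{equation}\label{conj}
\det S(y)\neq0\qquad\mbox{for }0<y\le\ell .
\end{equation}
At $m=0$ this says that the geodesic has no conjugate points. Assume (\ref{conj}). The bulk part of $Q_m$, at fixed endpoint values $\xi_0,\xi_1$, is minimized by the solution with those values. Its minimum is $\langle X',X\rangle|_0^\ell$, or
\begin{equation}\label{q}
q(\xi_0,\xi_1)=\langle\xi_0,D_0\xi_0\rangle+\langle\xi_1,D_1\xi_1\rangle-2\langle\xi_0,D\xi_1\rangle ,
\end{equation}
where $D_0=S^{-1}C$, $D_1=S'S^{-1}$ and $D=S^{-1}$, all evaluated at $\ell$.

Let $\Pi$ be the real plane spanned by $Jv$ and $Kv$. Let $\tau_a$ be the trace of the $2\times2$ block of $D_a$ on $\Pi$. Let $s_1,s_2$ be the singular values of the corresponding block of $D$.

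\begin{quote}
{\bf Criterion 2.} \emph{There are couplings $L_0,L_1$ for which the geodesic is a vacuum with all scalar squared masses greater than $m^2$ if and only if the equation}
\begin{equation}\label{ric}
P'+P^2+\cR+m^2=0
\end{equation}
\emph{has a real symmetric solution on $[0,\ell]$ such that the Hermitian parts of $-P(0)$ and of $P(\ell)$ both satisfy (ii) and (iii).}

\emph{For every $n$ this requires (\ref{conj}) and}
\begin{equation}\label{trace}
\tau_0>0,\qquad\tau_1>0,\qquad \sqrt{\tau_0\tau_1}>s_1+s_2 .
\end{equation}
\emph{For $n=1$, conditions (\ref{conj}) and (\ref{trace}) are also sufficient.}
\end{quote}

Suppose first that $P$ is given. Integration by parts and (\ref{ric}) show that
\[
Q_m=\int_0^\ell|X'-PX|^2dy+\langle PX,X\rangle\Big|_0^\ell+\sum_a\re b_a .
\]
As in section three, we can choose $T_a$ and $b_a$ to make the terms at each endpoint positive definite. Then $Q_m\ge0$. Equality forces $X(0)=0$ and $X'=PX$, and hence $X=0$.

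Conversely, suppose that $Q_m$ is positive. Decompose $\xi$ into parts tangent and normal to $T_0$, and define
\[
\langle P_0\xi,\xi\rangle=\re b_0(\xi_\parallel,\xi_\parallel)-\epsilon|\xi_\parallel|^2+c|\xi_\perp|^2 .
\]
Let $\tilde Q$ be $Q_m$ with this term in place of $\re b_0$ and with $X(0)$ unconstrained. Choose $\epsilon>0$ small and then $c$ large. Then $\tilde Q$ is positive, as one sees by reducing it to a finite-dimensional form with (\ref{q}) and completing the square in $\xi_\perp$.

The matrix $Y=C+SP_0$ is invertible on $[0,\ell]$. Otherwise some solution $Yu$, with $u\ne0$, would vanish at a point, and extending it by zero beyond that point would give $\tilde Q=0$. Hence $P=Y'Y^{-1}$ solves (\ref{ric}) on the whole interval, and it is symmetric because $P(0)=P_0$ is. The Hermitian part of $-P(0)$ equals $\epsilon|\xi|^2$ on $T_0$. Evaluating $\tilde Q$ on the solutions $Yu$ shows that $P(\ell)+\re b_1$ is positive on $T_1$, so its Hermitian part is too. This proves the first assertion.

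For the second, recall from (\ref{stat}) that $\Pi\subset T_a$, with equality when $n=1$. On $\Pi$ the form $\re b_a$ is an arbitrary traceless symmetric matrix. Choose orthonormal bases of $\Pi$ at the two ends in which the block of $D$ is ${\rm diag}(s_1,s_2)$. Let $d_{a1},d_{a2}$ be the diagonal entries of $D_a+\re b_a$ in these bases, so that $d_{a1}+d_{a2}=\tau_a$. Positivity requires $d_{aj}>0$ and $d_{0j}d_{1j}>s_j^2$. The Cauchy--Schwarz inequality gives
\[
\sqrt{\tau_0\tau_1}\ \ge\ \sqrt{d_{01}d_{11}}+\sqrt{d_{02}d_{12}}\ >\ s_1+s_2 .
\]
If instead (\ref{trace}) is given, choose $w_1+w_2=1$ with $w_j\sqrt{\tau_0\tau_1}>s_j$. Choose $b_a$ so that $D_a+\re b_a=\tau_a\,{\rm diag}(w_1,w_2)$ on $\Pi$. The form on $\Pi\oplus\Pi$ is then a sum of two positive $2\times2$ blocks. For $n=1$ there are no other directions, and the proof is complete.

One can also give a test that needs no differential equation to be solved. Set $m=0$, let $\kappa$ be the maximum of the operator norm of $\cR$ along the geodesic, and define
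\[
\bar H=\frac{|v|^2}{\ell}\int_0^\ell H_M(v)\,dy,\qquad m_c=\frac{\pi}{2\ell}.
\]
By (\ref{sum}), stability requires $\bar H>0$. For any $n$, it can be achieved whenever
\begin{equation}\label{suff}
\kappa<m_c^2,\qquad \bar H>\frac{2\kappa^2}{m_c^2-\kappa}.
\end{equation}

To show this, pick a complex Lagrangian $\Lambda$ in the orthogonal complement of $v,Iv,Jv,Kv$. Then $J\Lambda$ is a complementary Lagrangian, orthogonal to $\Lambda$. Take $T_0=\Pi\oplus\Lambda$, $T_1=\Pi\oplus J\Lambda$ and $b_0=0$. Let $\re b_1$ be supported on $\Pi$ and equal there to the traceless part of $\int\cR\,dy$.

Write $X=s+X_1$, where $s$ is constant and equal to the $\Pi$-component of $X(\ell)$. Each component of $X_1$ vanishes at one end at least, so $\|X_1'\|\ge m_c\|X_1\|$ in the $L^2$ norm. Using (\ref{bianchi}) for the terms quadratic in $s$, we find
\[
Q\ \ge\ (m_c^2-\kappa)\|X_1\|^2-2\kappa\|X_1\|\,\|s\|+\tfrac12\bar H\|s\|^2 .
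\]
This is positive definite under (\ref{suff}).

Result (c) follows. If $M$ is flat, $\bar H=0$ and no nonsupersymmetric vacuum is stable. Otherwise choose a point where the curvature is nonzero. Holomorphic sectional curvature determines the curvature tensor, so it does not vanish identically there. Its average over directions is proportional to the scalar curvature, which is zero. Hence $H_M(u)>0$ for some unit vector $u$. For the geodesic with initial velocity $\epsilon u$ we have $\bar H=\epsilon^2H_M(u)+O(\epsilon^3)$ and $\kappa=O(\epsilon^2)$. Thus (\ref{suff}) holds for small $\epsilon$.

\heading{5. Vector multiplets in bulk}

Criterion 1 extends to gauge theories, because its proof used very little about the bulk energy. Let a compact group $G$ act triholomorphically on $M$, with complex moment map $\mu$, including any Fayet--Iliopoulos constants. We take the boundary chiral multiplets to be neutral and omit Chern--Simons terms. In superspace, $\cW$ acquires a term proportional to $\int dy\,\mu(\Phi)\cdot{\cal A}$, where the chiral field ${\cal A}$ contains $A_5$ \cite{agw,hebecker}. As in \cite{sharpe}, there are two projections to consider at $y=\ell$.

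If the 4D vector is projected out, gauge parameters vanish at $\ell$ and any $L_1$ is allowed. In this case we put $\cY=\cY_1$.

If the 4D vector survives, $L_1$ must be invariant. The gauge variation of $\cW$ is proportional to the boundary value of $\mu$, so $\mu$ must also vanish on $L_1$. Assume that $\sigma(\ell)$ has trivial stabilizer. Then the allowed $L_1$ are locally the inverse images of Lagrangians in
\[
\cY=\big(\mu^{-1}(0)/G_{\mathbb C}\big)\times T^*N_1 ,
\]
where the quotient is the local holomorphic symplectic quotient.

In either case, consider static configurations modulo gauge transformations. Omit the constraint involving $L_1$, but keep $\mu(\sigma(\ell))=0$ in the second case. Taking the boundary value gives a submersion $z$ from this space to $\cY$. The energy $E$, now a sum of $F$- and $D$-terms, does not depend on $L_1$, for the same reason as in (\ref{dW}). A configuration can be stationary for some $L_1$ only if $dE=z^*\alpha$ for a covector $\alpha$ on $\cY$. Assume this, write $\alpha=2\re\omega(e_1,\cdot)$, and suppose $e_1\neq0$.

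Choose holomorphic coordinates on $\cY$ centered at the background, and regard $\alpha$ as a linear function of them. Then $E-\alpha(z)$ is stationary under all variations. Let $\hat Q$ be half its Hessian. Gauge fixing reduces the fluctuations of $A_5$ to finitely many variables, so $\hat Q$ is again of Sturm--Liouville type.

If $e_1\in T_1$, half the Hessian of $E$ on $z^{-1}(L_1)$ is $\hat Q+\re b_1$. The second term comes from $\alpha(z)$ and is freely adjustable, exactly as in section three. The rest of that proof applies unchanged. \emph{A stabilizing $L_1$ exists if and only if $\hat Q$ is positive on fluctuations with $\delta z=0$, and the Hermitian part of its minimum at fixed $\delta z$ satisfies (ii) and (iii),} with $2k=\dim_{\mathbb C}\cY-2$. A holomorphic change of coordinates alters $\hat Q$ only by the real part of a bilinear form in $\delta z$, so these conditions are intrinsic.

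\heading{6. Examples}

(1) We first give a globally defined model of the type in \cite{sharpe}, for which the stable vacuum is the absolute ground state. Let $M$ be Taub--NUT space,
\[
ds^2=V\,d\vec x^{\,2}+V^{-1}(d\varphi+\vec a\cdot d\vec x)^2,\qquad V=1+\frac1r ,
\]
where $r=|\vec x|$ and $\vec a$ is the monopole potential. As a holomorphic symplectic manifold this is $\mathbb C^2$ \cite{lebrun}, with Darboux coordinates satisfying
\[
|A|^2=2(r+x_3)e^{x_3},\qquad|\tilde A|^2=2(r-x_3)e^{-x_3},\qquad A\tilde A=2(x_1+ix_2).
\]
Phase rotations of $A$ and of $\tilde A$ are isometries. Take
\[
W_0=0,\qquad W_1=\lambda A,\qquad\lambda\ne0 .
\]
\emph{For every $\lambda\neq0$ and every $\ell$, this model has a unique ground state, which breaks supersymmetry and has no massless scalar.} Its energy is
\[
E=\frac{(t_*+\sinh t_*\cosh t_*)^2}{\ell},\qquad\mbox{where}\quad
|\lambda|=2\sinh t_*\;e^{\frac12\sinh^2t_*}.
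\]

By (\ref{graph}), the function $u=|\tilde A|$ runs from $0$ to $|\lambda|$ across the interval. From the metric one finds
\[
|\nabla u|^2=\frac{u^2}{4V}\Big[V^2+\frac{r+x_3}{r^2(r-x_3)}\Big]
=\frac{u^2}{4}+\frac{u^2+4e^{-x_3}}{4(r+1)} .
\]
At fixed $u>0$, the radius $r=x_3+\frac12u^2e^{x_3}$ increases with $x_3$, so $|\nabla u|$ strictly decreases. The smallest allowed $x_3$ is the one with $r+x_3=0$. Thus $|\nabla u|$ attains its maximum, which we call $f(u)$, exactly on the surface $A=0$.

Every allowed path therefore has length at least $\int_0^{|\lambda|}du/f(u)$. Equality holds only for the radial path in the surface $A=0$. The energy is at least the squared length divided by $\ell$, with equality only at constant speed. So this path is the unique ground state.

With $r=\sinh^2t$, the metric on $A=0$ is $d\varrho^2+\tanh^2t\,d\varphi^2$, where $\varrho=t+\sinh t\cosh t$. This gives the stated energy. The surface is totally geodesic, being fixed by the rotation of $A$, and its curvature is
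\[
H_M(v)=-\frac1{\tanh t}\,\frac{d^2\tanh t}{d\varrho^2}=\frac1{\cosh^6t}.
\]
The same rotation preserves both $L_a$ and rotates $\Pi$. Hence $b_a=0$, and $\cR$ is a scalar on $\Pi$. By (\ref{bianchi}) that scalar is $-\frac12|v|^2H_M(v)$, so $Q$ is positive on the $\Pi$-components. The components along $v$ and $Iv$ vanish at both ends. The first is free. The second has the Jacobi field $\tanh t\;Iv$, which vanishes only at $y=0$. Both are therefore positive as well.

(2) Next we show that the 4D criterion is not sufficient in five dimensions. Let $M$ be Eguchi--Hanson space. Its round, totally geodesic two-sphere is holomorphic for a complex structure $I_*$. Let the geodesic lie in this sphere and cover an angle $\phi$. Rotational symmetry of the normal plane and (\ref{bianchi}) show that $\ell^2\cR$ is constant. Its eigenvalues are $0$ on $v$, $\phi^2$ on $I_*v$, and $-\gamma^2$ on the normal plane, where $\gamma=\phi/\sqrt2$.

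Let $I$ make an angle $\theta$ with $I_*$. Then $\Pi$ has an orthonormal basis consisting of one normal vector and one vector with component $\sin\theta$ along $I_*v$. At $m=0$, condition (\ref{conj}) is $\phi<\pi$, and
\begin{align*}
\ell\tau_0=\ell\tau_1&=\sin^2\theta\;\phi\cot\phi+(1+\cos^2\theta)\,\gamma\coth\gamma,\\
\ell(s_1+s_2)&=\sin^2\theta\;\frac{\phi}{\sin\phi}+(1+\cos^2\theta)\,\frac{\gamma}{\sinh\gamma}.
\end{align*}
By Criterion 2, stabilizing superpotentials exist if and only if
\begin{equation}\label{EH}
0<\phi<\pi,\qquad(1+\cos^2\theta)\tanh\frac{\phi}{2\sqrt2}>\sqrt2\,\sin^2\theta\,\tan\frac\phi2 .
\end{equation}

As $\phi\to0$ the boundary of this region tends to $\sin^2\theta=2/3$. This is the 4D answer, since $H_M(v)$ is a positive multiple of $\cos^2\theta-\frac12\sin^2\theta$. Now take $\theta=\pi/4$ and $\phi=3\pi/4$. The holomorphic sectional curvature is a positive constant along the path, and there are no conjugate points. Yet the left side of (\ref{EH}) is less than $3/2$, while the right side is $1+1/\sqrt2$. The failure persists for slightly negative $m^2$, so every pair of superpotentials with this vacuum has a tachyon. Since (\ref{EH}) does not involve $\ell$, the effect occurs at arbitrarily small field gradients, where the two-derivative action is reliable.

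(3) Finally we show that (iii) does not follow from (i) and (ii). Take the product of Eguchi--Hanson space, with $I=I_*$, and one flat hypermultiplet. Let $v=v_1+v_2$ have nonzero components in both factors, with $v_1$ as in the last example. Let $T_0$ be the complex span of $Jv_1$ and $Jv_2$. Let $\re b_0$ be supported on the second line, with eigenvalues $\pm b$.

At $m=0$, condition (i) holds for $\phi<\pi$ and $0<b\ell<1$. The form $h$ is diagonal on the complex lines through $v_1$, $v_2$, $Jv_1$ and $Jv_2$, with eigenvalues
\[
\frac{1+\phi\cot\phi}{2\ell},\qquad\frac1\ell,\qquad\frac{\gamma\tanh\gamma}{\ell},\qquad-\frac{b^2\ell}{1-b^2\ell^2}.
\]
Condition (ii) holds for small $b$.

The space $Z$ is spanned by two $h$-orthogonal vectors. One is $v_1/|v_1|^2-v_2/|v_2|^2$, on which $h$ is negative when $\phi$ is close to $\pi$. The other is $h$-orthogonal to $e_1$ in the span of $Jv_1$ and $Jv_2$. It is negative too, because $h$ is indefinite on that span and positive on $e_1$. So $G(0)$ has no positive eigenvalue. Every admissible $T_1$ contains a nonzero vector of $Z$, and there is a tachyon for every $W_1$, although the exact sgoldstino condition is satisfied.

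\heading{7. Discussion}

We have found necessary and sufficient conditions for a boundary superpotential to stabilize a given nonsupersymmetric configuration, with no truncation to zero modes. The quadratic terms of the superpotential choose a Lagrangian subspace, and the cubic terms remove the non-Hermitian part of the mass matrix on it. In the 4D theory of chiral multiplets, the cotangent directions always supply a positive Lagrangian subspace transverse to the sgoldstino. In five dimensions the conjugate variables are themselves propagating fields, and (iii) is the exact condition for such a subspace to exist.

The stable vacua are consistent with the no-go theorem for spontaneously broken $N=2$ theories of hypermultiplets \cite{js}. By (\ref{bianchi}), the values of $\bar H$ for $I$, $J$ and $K$ add up to zero. No geodesic can therefore be stabilized for all three choices of preserved supersymmetry. The boundaries require stability for only one.

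The results have definite limits. They concern strict local stability, and do not settle marginal cases or, outside the Taub--NUT model, the existence of lower vacua. On a general target the local Lagrangians need not extend globally. For two adjustable boundaries and $n>1$, the exact criterion still asks for a solution of (\ref{ric}); conditions (\ref{trace}) and (\ref{suff}) bound it from either side. Quantum corrections and a dynamical interval length have not been included.

\heading{Appendix on Positive Lagrangian Subspaces}

Let $Z$ have complex dimension $2k$, a symplectic form $\omega$, and a Hermitian form $h$ that is antilinear in its first argument. We show that \emph{$h$ is positive definite on some Lagrangian subspace if and only if $G(t)$ has at least $2k$ positive eigenvalues for all $t\ge0$.} The block decomposition below is the generic case of the classical normal form for such pairs. One-parameter eigenvalue tests of a similar kind are known for pairs of Hermitian and symmetric forms \cite{brq}.

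The matrix (\ref{G}) represents the Hermitian form $h(x)+h(x')+2t\re\omega(x',x)$ on $Z\oplus\bar Z$. If $h$ is positive on a Lagrangian $\Lambda$, this form is positive on $\Lambda\oplus\bar\Lambda$. This proves necessity.

For sufficiency, note that $G(t)/(1+t)$ extends continuously to $t=\infty$, where it has $2k$ positive eigenvalues. By compactness of $[0,\infty]$, the hypothesis survives small changes of $h$. We may thus subtract a small generic positive definite form from $h$. It is enough to find a Lagrangian on which the new form, still called $h$, is nonnegative.

We can take $h$ to be nondegenerate. Define an antilinear map $\Gamma$ by $h(\Gamma x,x')=\omega(x,x')$. Then $h(\Gamma^2x,x')=-h(\Gamma x',\Gamma x)$ is Hermitian, so the linear map $\Gamma^2$ is self-adjoint for $h$. It is also self-adjoint for $\omega$, since
\[
\omega(\Gamma^2x,x')=h(\Gamma^3x,x')=h(\Gamma x,\Gamma^2x')=\omega(x,\Gamma^2x').
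\]
Hence $\omega((\Gamma^2-c)\,\cdot,\cdot)$ is skew for every complex number $c$. It follows that the eigenspaces of $\Gamma^2$ have even dimension, and that its characteristic polynomial is the square of a Pfaffian of degree $k$.

For generic $h$ this Pfaffian has simple roots. Indeed, its discriminant is a rational function of the real parameters in $h$, and is nonzero for a sum of symplectic planes with $h=\nu_j\cdot{\bf 1}$ and distinct $\nu_j>0$, where $\Gamma^2=-\nu_j^{-2}$. Thus $Z$ is an $\omega$-orthogonal sum of two-dimensional symplectic eigenspaces $Z_c$, and $h$ pairs $Z_c$ only with $Z_{\bar c}$. There are three kinds of block, mutually orthogonal for both forms.

(1) The block is $Z_c\oplus Z_{\bar c}$ with $c$ not real, or $Z_c$ with $c$ real and $h$ indefinite. Each has an $h$-null Lagrangian. In the first case take nonzero $x\in Z_c$ and $x'\in Z_{\bar c}$ with $h(x,x')=0$, and in the second take a null line. The form $G(t)$ then vanishes on a subspace of half dimension, so at most half of its eigenvalues on this block are positive.

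(2) The block is a plane with a basis in which $\omega(u_1,u_2)=1$ and $h=\nu^+\cdot{\bf 1}$, with $\nu^+>0$. The eigenvalues of $G(t)$ are $\nu^+\pm t$, each twice. Four are positive if $t<\nu^+$, and two otherwise.

(3) The block is such a plane with $h=-\nu^-\cdot{\bf 1}$ and $\nu^->0$. No eigenvalue is positive if $t\le\nu^-$, and two are otherwise.

Adding up the contributions, the hypothesis implies
\[
\#\{\nu^+>t\}\ \ge\ \#\{\nu^-\ge t\}\qquad\mbox{for all }t\ge0 .
\]
Order both lists decreasingly and put $t=\nu_j^-$. We find that $\nu_j^+$ exists and exceeds $\nu_j^-$. Pair these two planes, with bases $u_1^\pm,u_2^\pm$. The vectors $u_1^++u_1^-$ and $u_2^+-u_2^-$ span a Lagrangian in their sum, on which $h=(\nu_j^+-\nu_j^-)\cdot{\bf 1}$. Take any line in each unpaired plane of type (2), and the null Lagrangians in the blocks of type (1). The sum of all these subspaces is Lagrangian in $Z$, and $h$ is nonnegative on it.

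\heading{Appendix on Conventions}

Tangent spaces are complex vector spaces with $i$ acting as $I$. The real inner product is $\langle\,,\rangle$, with $|X|^2=g_{i\bar\jmath}X^i\bar X^{\bar\jmath}$. We take $IJ=K$ and
\[
\Omega(X,Y)=\langle JX,Y\rangle+i\langle KX,Y\rangle .
\]
The sign of the curvature is such that $\langle R(X,v)v,X\rangle\geq0$ on a sphere. Then $\langle\cR Iv,Iv\rangle=|v|^4H_M(v)$. In K\"ahler normal coordinates $R_{r\bar st\bar u}=\partial_t\partial_{\bar u}g_{r\bar s}$, so that
\[
|F|^4H_N(F)=-2R_{r\bar st\bar u}F^r\bar F^{\bar s}F^t\bar F^{\bar u}.
\]

On a hyperk\"ahler manifold, $R(X,Y)$ commutes with $I,J,K$ and satisfies $R(IX,IY)=R(X,Y)$. Take the inner product of the Bianchi identity
\[
R(v,Iv)Jv+R(Jv,v)Iv+R(Iv,Jv)v=0
\]
with $Kv$. Term by term, this gives
\begin{equation}\label{bianchi}
\langle\cR Iv,Iv\rangle+\langle\cR Jv,Jv\rangle+\langle\cR Kv,Kv\rangle=0 .
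\end{equation}
This standard identity also underlies the study of stable closed geodesics on K3 surfaces \cite{by,lye}.

\end{document}
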